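\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\wht}{\widehat}
\newcommand{\ri}{\mathrm{Ric}}
\newcommand{\we}{\wedge}
\newcommand{\pa}{\partial}
\newcommand{\bpa}{\bar\partial}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Conformally-K\"ahler Ricci solitons in dimension four]{Conformally-K\"ahler Ricci solitons in dimension four without functional dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study K\"ahler metrics in real dimension four that are conformal to gradient Ricci solitons. Earlier classifications assume that the conformal factor, or the length of the gradient of the soliton potential, is a function of the potential. We prove a partial local classification with neither assumption. Its one implicit case cannot occur if the potential has a compact level set or an isolated critical point. It follows that a complete noncompact conformally-K\"ahler shrinking soliton is covered by a K\"ahler soliton or by $S^3\times\mathbb R$, and that a compact one is locally K\"ahler, Einstein, or locally of cohomogeneity one.
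\end{abstract}

\maketitle

\section{Introduction}
Among the self-similar solutions of the Ricci flow are the gradient Ricci solitons, that is, the metrics $\wht g$ with
\[\wht\ri+\wht\nabla df=\lambda\wht g\]
for a function $f$, the potential, and a constant $\lambda$. The soliton is shrinking if $\lambda>0$ and steady if $\lambda=0$. This paper concerns solitons of the form $\wht g=g/\tau^2$, where $g$ is a K\"ahler metric with complex structure $J$.

Maschler studied such pairs in \cite{m08}, when $\tau$ is a Killing potential, and then in \cite{m17} under the assumption
\begin{equation}\label{dep}df\we d\tau=0.\end{equation}
His partial classification \cite[Theorem 6.2]{m17} leads to Ricci-Hessian equations and SKR metrics, with an exceptional steady case in dimension four. The Ricci-Hessian equations were analyzed further by Derdzinski and Piccione \cite{dp}. More recent work in dimension four assumes instead that $f$ is transnormal, meaning that $|\wht\nabla f|$ is constant on the components of its regular level sets. Ribeiro and Tran \cite{rt} showed that \eqref{dep} then holds unless $\wht g$ is locally conformally flat, and classified the complete, simply connected, irreducible steady examples. Dung, Ribeiro and Tran \cite{drt} showed that the only complete, noncompact, locally irreducible shrinking example is the FIK soliton \cite{fik}.

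Neither assumption holds automatically. The orthotoric K\"ahler-Ricci solitons of \cite{ac} are locally conformal to K\"ahler metrics of the opposite orientation \cite{acg}, and violate \eqref{dep}. So do Lai's $O(3)$-symmetric steady solitons \cite{lai} away from their axis, where they are warped products over a surface.

Our aim is to remove both assumptions in dimension four. The starting point is that the $J$-anti-invariant part of the Hessian of $\tau$ always equals $2\re(k\tau\,\pa f\otimes\pa f)$ for a complex function $k$. When $k$ is real, the equations are overdetermined enough to be sorted into cases. When it is not, we show that generically $\im k$ cannot change sign along an integral curve of $J\nabla f$. This conflicts with recurrence of these curves.

The main results are Theorems \ref{classf} and \ref{shrink}. The first is local and assumes nothing about $\tau$ or the nonconstant potential $f$. It shows that, apart from two exceptional cases, $\wht g$ is locally K\"ahler, or locally conformally flat, or a warped product over a surface, or else $g$ is an SKR metric and both of the above assumptions hold. The first exceptional case has no complete members. The second is absent under either of the earlier assumptions, and also when $f$ has a compact level set or an isolated critical point.

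Theorem \ref{shrink} treats complete shrinking solitons. Using \cite{drt} for the transnormal case, it shows that a noncompact conformally-K\"ahler one is covered by $S^3\times\mathbb R$ or by one of the four noncompact K\"ahler shrinking solitons. A compact one is Einstein, locally K\"ahler, or has a universal cover of cohomogeneity one. We do not decide whether this last class, or the second exceptional case of Theorem \ref{classf}, contains anything new. Nor do we treat higher dimensions.

After the preliminaries of \S\ref{prel}, we derive the basic identities in \S\ref{eqns}. The case $\pa f\we\pa\tau=0$ occupies \S\ref{cdep}. The remaining case is treated in \S\ref{real} for real $k$, and in \S\ref{nonreal} for general $k$. The two main theorems appear in \S\ref{class} and \S\ref{shr}.

\section{Preliminaries}\label{prel}
Throughout, $(M,g,J)$ is a connected K\"ahler manifold of real dimension four, $\tau>0$, and $\wht g=g/\tau^2$ is a gradient Ricci soliton with potential $f$. Hatted quantities refer to $\wht g$, and $\wht R$ is its scalar curvature. There is a constant $a$ with
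\begin{equation}\label{scal}
\wht\Delta f-|\wht\nabla f|^2+2\lambda f=a,\qquad \wht R+|\wht\nabla f|^2-2\lambda f=4\lambda-a .
\end{equation}

All the data are real-analytic. For $\wht g$ and $f$ this is well known \cite{ivey}. If $\omega$ is the K\"ahler form of $g$, then $\tau^{-3}\omega$ is a conformal Killing form of $\wht g$. It therefore solves a linear elliptic system with analytic coefficients \cite{sem}, and is analytic. Its length is a constant multiple of $1/\tau$, so $\tau$, $g$ and $J$ are analytic too. Consequently, analytic identities extend from a nonempty open set to $M$. Local parallel tensors and local Killing fields extend to the universal cover \cite{kn,nom}.

Subscripts $i,j,l$ and their conjugates denote covariant derivatives of $g$ in a unitary frame, and a repeated index is summed. For $(1,0)$-forms we write $\ip\alpha\eta=\alpha_j\overline{\eta_j}$. For a real function $\phi$ we set
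\[\Box\phi=\phi_{j\bar j}=\tfrac12\Delta\phi,\qquad (H_\phi\alpha)_i=\phi_{i\bar j}\alpha_j .\]
The operator $H_\phi$ is self-adjoint, with trace $\Box\phi$, and for real $\phi,\psi$,
\begin{equation}\label{prod}
\ip{\pa\phi}{\pa\psi}_i=(H_\psi\pa\phi)_i+\phi_{ij}\psi_{\bar j}.
\end{equation}
The K\"ahler condition gives
\begin{equation}\label{comm}
\begin{gathered}
\phi_{ijl}=\phi_{ilj},\qquad \phi_{i\bar jl}=\phi_{l\bar ji},\\
\phi_{ij\bar j}=(\Box\phi)_i+\ri_{i\bar j}\phi_j,\qquad \ri_{i\bar j,j}=\ri_{j\bar j,i}.
\end{gathered}
\end{equation}

A nonconstant real function $\varsigma$ with $\varsigma_{ij}=0$ is a Killing potential. It is a special K\"ahler-Ricci potential, and $g$ is an SKR metric, if at its noncritical points all nonzero vectors orthogonal to $\nabla\varsigma$ and $J\nabla\varsigma$ are eigenvectors of $\nabla d\varsigma$ and of $\ri$. By \cite[Theorem 18.1]{dm}, near such a point
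\begin{equation}\label{skr}
g=Q^{-1}d\varsigma^2+Q\eta^2+c\,g_0 .
\end{equation}
Here $Q$ and $c$ are positive functions of $\varsigma$, $g_0$ is a surface metric, and $\eta$ is a connection form whose curvature is a constant multiple of the area form of $g_0$.

We need the following facts when $\wht g$ is complete. If $\lambda\ge0$ then $\wht R\geq0$ \cite{chen}. If $\lambda>0$, then $f$ is proper and bounded below, and all powers of $|f|$ are integrable for $e^{-f}d\mathrm{vol}_{\wht g}$ \cite{cz}. So is $|\wht\ri|^2$ \cite{ms}, and $\pi_1M$ is finite \cite{wy}.

\section{The conformally-soliton equation in complex form}\label{eqns}
Assume that $f$ is nonconstant, and set
\[\begin{gathered}
\mu=\log\tau,\qquad L=\lambda\tau^{-2},\qquad N=(a-2\lambda f)\tau^{-2},\\
A=|\pa\mu|^2,\qquad B=\ip{\pa f}{\pa\mu},\qquad C=|\pa f|^2 .
\end{gathered}\]
Note that $dN=-2N\,d\mu-2L\,df$. As in \cite[\S3]{m17}, the soliton equation and the first of Equations \eqref{scal} become
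\begin{equation}\label{main}
\ri+\nabla d(f+2\mu)+d\mu\otimes df+df\otimes d\mu+2\,d\mu\otimes d\mu=\gamma g,
\end{equation}
\begin{equation}\label{traces}
\gamma=L-2\Box\mu+B+\bar B+4A,\qquad \Box f=\tfrac12N+C+B+\bar B .
\end{equation}
We work on the open dense set $M'$ where $df\neq0$.

\begin{Proposition}\label{kprop}
There is a complex analytic function $k$ of the real coordinates on $M'$ such that, with $v=\pa\mu+k\,\pa f$,
\begin{equation}\label{hol}
\mu_{ij}=kf_if_j-\mu_i\mu_j,\qquad f_{ij}=-v_if_j-f_iv_j,\qquad \pa k\we\pa f=0 .
\end{equation}
\end{Proposition}
\begin{proof}
Put $S_{ij}=\mu_{ij}+\mu_i\mu_j=\tau_{ij}/\tau$. By \eqref{comm},
\begin{equation}\label{curlS}S_{ijl}-S_{ilj}=S_{il}\mu_j-S_{ij}\mu_l .\end{equation}
The $(2,0)$-part of \eqref{main} is $f_{ij}=-2S_{ij}-\mu_if_j-f_i\mu_j$. Differentiate it, skew-symmetrize in $j,l$, and eliminate the second derivatives of $f$ and $\mu$. What remains is $S_{ij}f_l=S_{il}f_j$. Since $S$ is symmetric, $S_{ij}=kf_if_j$, which gives the first two formulas. They in turn give
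\[S_{ijl}-S_{ilj}=f_i(k_lf_j-k_jf_l)+kf_i(\mu_jf_l-\mu_lf_j).\]
Comparison with \eqref{curlS} yields the third.
\end{proof}

Thus $k$ is complex-valued and real-analytic; it need not be holomorphic. We introduce the further notation
\[\begin{gathered}
b=\ip v{\pa f}=\bar B+kC,\qquad \beta=\tfrac14N+\tfrac12C+B,\\
\sigma=\Box\mu-A,\qquad U=2\sigma+\tfrac16N-\tfrac23L .
\end{gathered}\]
Then $\Box f=\beta+\bar\beta$. From \eqref{prod} and \eqref{hol},
\begin{equation}\label{ders}
\begin{aligned}
\pa C&=H_f\pa f-Cv-b\,\pa f,\\
\pa B&=H_\mu\pa f-Bv-(A+kB)\,\pa f,\\
\pa\bar B&=H_f\pa\mu-\bar B\,\pa\mu+kC\,\pa f .
\end{aligned}
\end{equation}

\begin{Proposition}
On $M'$ we have
\begin{gather}
H_fv=\beta v+y\,\pa f,\label{K1}\\
\pa U=(U+C)\,\pa\mu+\left(\tfrac12U-\tfrac1{12}N+kC\right)\pa f,\label{K2}
\end{gather}
where
\begin{equation}\label{ydef}
2y=\sigma-2k_{\bar j}f_j-2A-k\left(\tfrac32N+2C+2B+2\bar B\right).
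\end{equation}
\end{Proposition}
\begin{proof}
The $(1,1)$-part of \eqref{main} reads
\[\ri_{i\bar j}=\gamma\delta_{ij}-(f+2\mu)_{i\bar j}-\Theta_{i\bar j},\qquad
\Theta_{i\bar j}=\mu_if_{\bar j}+f_i\mu_{\bar j}+2\mu_i\mu_{\bar j}.\]
Consider the identity $f_{ij\bar j}=(\Box f)_i+\ri_{i\bar j}f_j$. By \eqref{hol}, its left side is
\[-H_\mu\pa f-kH_f\pa f-H_fv-(\Box f)v-(2k_{\bar j}f_j+\Box\mu+k\Box f)\,\pa f .\]
By \eqref{traces} and \eqref{ders}, its right side is
\begin{multline*}
-H_\mu\pa f+H_f\pa\mu-(C+B)v-(N+C+2B+\bar B)\,\pa\mu\\
+(\gamma-L-A-B-\bar B-kB)\,\pa f .
\end{multline*}
Equating these and substituting $\pa\mu=v-k\,\pa f$ gives \eqref{K1}.

Next, the last identity in \eqref{comm} gives $(\gamma-\Theta_{j\bar j})_i=-\Theta_{i\bar j,j}$. Here $\gamma-\Theta_{j\bar j}=L-2\sigma$, while \eqref{traces} and \eqref{hol} give
\[\Theta_{i\bar j,j}=\left(\tfrac12N+C+2\sigma\right)\mu_i+(\sigma+kC)f_i .\]
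Written in terms of $U$, this is \eqref{K2}.
\end{proof}

These identities play the role that the divergence of the self-dual Weyl tensor plays in \cite{der} and \cite{rt}. In \S\S\ref{cdep}--\ref{nonreal} we assume that
\begin{equation}\label{stand}
\text{$f$ and $\tau$ are nonconstant, and $(\lambda,a)\neq(0,0)$.}
\end{equation}
In particular $N\neq0$ on a dense set. Vectors orthogonal to $\nabla f$ and $J\nabla f$ will be called horizontal, and $h$ will denote a local horizontal unit vector field of type $(1,0)$.

\section{Complex dependence}\label{cdep}
\begin{Proposition}\label{dependent}
Suppose $\pa\mu\we\pa f\equiv0$. Then one of the following holds.
\begin{enumerate}
\item $df\we d\tau=df\we dC=0$. Near each point of an open dense set, a function of $f$ is a special K\"ahler-Ricci potential, and the surface metric $g_0$ in \eqref{skr} has constant curvature.
\item On some open set $g$ is a product of two surface metrics, the second of constant curvature, and $f,\tau$ are functions on the first factor.
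\end{enumerate}
\end{Proposition}
\begin{proof}
Write $\pa\mu=w\,\pa f$, so that $v=t\,\pa f$ with $t=w+k$.

Suppose first that $t=0$ on an open set. There \eqref{K2} becomes the real equation $dU=U\,d\mu+(\frac12U-\frac1{12}N)\,df$. Its exterior derivative is $N\,d\mu\we df=0$. Hence $\mu$ and $k=-w$ are locally real functions of $f$. Now \eqref{hol} gives $k'=k^2-k$. Also $A=k^2C$, $B=-kC$ and $\Box\mu=-k\Box f-k'C$, so that $\sigma=-kN/2$. Then \eqref{ydef} gives $y=-kN$, whereas $y=0$ by \eqref{K1}. So $k=w=0$ and $\tau$ is constant, contrary to \eqref{stand}.

Thus $t\ne0$ on an open dense set, and by \eqref{K1}, $H_f\pa f=\rho\,\pa f$ for a real function $\rho$.

If $w$ is not real at some point, then nearby $d\mu\we df\neq0$, and the horizontal distribution is $\ker df\cap\ker d\mu$. It is therefore integrable. Its leaves are complex curves on which $f$ is constant, so $f_{h\bar h}=0$. Hence $f_{i\bar j}$ is a multiple of $f_if_{\bar j}$, while $f_{ij}=-2tf_if_j$. So the line spanned by $\pa f$ is parallel, and $g$ splits locally, with $f$ and $\mu$ functions on the first factor. By \eqref{main}, the Gaussian curvature of the second factor equals $\gamma$, which is a function on the first. It is thus constant, and (2) holds.

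If $w$ is real, then locally $\mu=\mu(f)$ and $w=\mu'$. By \eqref{hol}, $w'-w^2=k(1+2w)$. This prevents $w$ from being equal to $-1/2$ on an open set. So, on an open dense set, $k$ and $t$ are real functions of $f$. By \eqref{ders}, $dC=(\rho-2tC)\,df$. Hence $C$ and $\rho$ are functions of $f$, and by \eqref{traces} so are $\Box f$, $f_{h\bar h}=\Box f-\rho$ and $\gamma$.

A nonconstant solution $\varsigma(f)$ of $\varsigma''=2t\varsigma'$ is a Killing potential. Horizontal vectors are eigenvectors of its Hessian and, by \eqref{main}, of $\ri$. The Ricci eigenvalue is $\gamma-(1+2w)f_{h\bar h}$, a function of $\varsigma$. For the metric \eqref{skr}, this eigenvalue is the curvature of $g_0$ divided by $c$, plus a function of $\varsigma$. So $g_0$ has constant curvature, and (1) holds.
\end{proof}

\section{Independence with $k$ real}\label{real}
\begin{Proposition}\label{realk}
Suppose $\pa\mu\we\pa f\not\equiv0$ and $k$ is real. Then on some open set $\wht g$ is conformally flat, or is K\"ahler for a complex structure inducing the orientation opposite to that of $J$.
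\end{Proposition}

The proof takes up this section. We work on an open set where $v,\pa f$ form a frame and $N\ne0$, shrinking it as needed.

As $k$ is real, \eqref{K2} holds with $d$ in place of $\pa$. So $U$ is a function of $(\mu,f)$, and hence so are its two partial derivatives. It follows that $C$ and $k$ are functions of $(\mu,f)$. Since $\pa k\we\pa f=0$, we get $k=k(f)$. Put $\xi=\mu+\int k\,df$. Then $v=\pa\xi$, and
\begin{equation}\label{xi}
\xi_{ij}=qf_if_j-\xi_i\xi_j,\qquad q=k'+k-k^2 .
\end{equation}
Below, subscripts $\xi$ and $f$ denote partial derivatives of functions of $(\xi,f)$.

Since $H_f$ has trace $\beta+\bar\beta$, Equation \eqref{K1} implies
\begin{equation}\label{Hf}H_f\pa f=(\chi-1)C\,v+\bar\beta\,\pa f\end{equation}
for some function $\chi$. By \eqref{ders},
\begin{equation}\label{Cder}
C_\xi=(\chi-2)C,\qquad C_f=\varphi C,\qquad\text{where }\ \varphi=\tfrac12-k+\frac N{4C}.
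\end{equation}
In particular $\chi$ is real. As $\ip{H_f\pa f}{\pa f}$ is real and $\im b=-\im B$, we find $\chi\im B=0$. So we may assume either $\chi=0$, or $B$ real and $\chi\neq0$.

\subsection*{The case $\chi=0$}
Here $\tau^2C$ is a function of $f$, a situation also covered by \cite[Theorem 1.2]{rt}. We have
\[\wht\nabla df=\nabla df+d\mu\otimes df+df\otimes d\mu-(B+\bar B)g .\]
The $(2,0)$-part of this tensor is $-2kf_if_j$. Its $(1,1)$-part has trace $\frac12N+C$ and, by \eqref{Hf}, has the eigenvector $\pa f$ with eigenvalue $\frac14N+\frac12C-kC$. Therefore
\[\wht\nabla df=\tau^2\left(\tfrac14N+\tfrac12C+kC\right)\wht g-2k\,df\otimes df ,\]
and both coefficients are functions of $f$. So $\wht g$ is a warped product over an interval, with the level sets of $f$ as fibers. By the soliton equation the three-dimensional fiber is Einstein, hence of constant curvature. Thus $\wht g$ is conformally flat.

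\subsection*{The case of real $B$ and $\chi\neq0$}
Set
\[P=|v|^2=A+2kB+k^2C,\qquad \alpha=P/C,\qquad t=b/C,\qquad r=C/N .\]
Self-adjointness of $H_f$, with \eqref{K1} and \eqref{Hf}, gives $y=(\chi-1)P$. Applying \eqref{prod} to $b=\ip{\pa\xi}{\pa f}$ then shows that $b$ is a function of $(\xi,f)$, with
\[b_\xi=\beta-b=\varphi C,\qquad b_f=y+qC .\]
Write $\pa P=P_1v+P_2\,\pa f$. Applying \eqref{prod} to $b=\ip{\pa f}{\pa\xi}$ and to $P$ gives
\[H_\xi\pa f=(b_\xi+b)v+(b_f+P)\,\pa f,\qquad H_\xi v=(P_1+P)v+(P_2-qb)\,\pa f .\]
Hence $\Box\xi=P_1+2P+b_f$. On the other hand $\Box\xi=\sigma+A+k\Box f+k'C$, which by \eqref{ydef} equals $2y+3P+3qC+2kN$. This determines $P_1$, and the relation $\ip{H_\xi v}{\pa f}=\ip v{H_\xi\pa f}$ then determines $P_2$:
\[P_1=P+y+2qC+2kN,\qquad P_2=\varphi P-2kNt .\]
Both are real, so $\alpha$ is a function of $(\xi,f)$. By \eqref{Cder},
\begin{equation}\label{alpha}
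\alpha_\xi=2\alpha+2q+2k/r,\qquad \alpha_f=-2kt/r .
\end{equation}

\begin{Lemma}
In this case $k=0$.
\end{Lemma}
\begin{proof}
Otherwise we may assume that $k$ vanishes nowhere. We have $N_\xi=-2N$ and $N_f=\kappa N$ for a function $\kappa(f)$. So \eqref{Cder} and $b_\xi=\varphi C$ give
\[r_\xi=\chi r,\quad r_f=\tfrac14+(\tfrac12-k-\kappa)r,\quad t_\xi=\varphi+(2-\chi)t,\quad \chi_f=\varphi_\xi=-\frac\chi{4r}.\]
The integrability condition for \eqref{alpha} is now
\[\chi t=c_1+c_2r,\qquad c_1=\frac{k'+k\kappa}{2k},\qquad c_2=\frac{q'}{2k}.\]
Put $\iota=1/\chi$ and $F=\iota_\xi-2\iota-1$. Substituting $t=\iota(c_1+c_2r)$ in the formula for $t_\xi$, we obtain
\begin{equation}\label{Feq}
(c_1+c_2r)F=\frac1{4r}+\tfrac12-k-2c_1-3c_2r .
\end{equation}
Also $\iota_f=\iota/(4r)$ and $r_\xi=r/\iota$, which imply $F_f=F/(4r)$.

Since $r_\xi\neq0$, we can use $(r,f)$ as coordinates. By \eqref{Feq}, $c_1$ and $c_2$ have no common zero, and $F$ is a rational function of $r$ with a pole at $r=0$. After shrinking the range of $f$, its leading term there is $c(f)r^{-m}$, with $c\neq0$ and $m\in\{1,2\}$. In the new coordinates the equation $F_f=F/(4r)$ reads
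\[\frac{\pa F}{\pa f}+\left(\tfrac14+(\tfrac12-k-\kappa)r\right)\frac{\pa F}{\pa r}=\frac F{4r}.\]
Both sides are rational in $r$, so this holds for all $r$. The coefficients of $r^{-m-1}$ give $-mc=c$, a contradiction.
\end{proof}

With $k=0$ we have $\xi=\mu$, and \eqref{alpha} gives $A=c^2\tau^2C$ for a constant $c>0$. Set
\[p=1/\tau,\qquad X=cf+p,\qquad Y=cf-p .\]
These functions correspond to the orthotoric coordinates of \cite{acg}, and what follows is the construction of the opposite K\"ahler structure given there. As $B$ is real, $\ip{\pa X}{\pa Y}=0$. By \eqref{hol},
\[pX_{ij}=p_iX_j+X_ip_j,\qquad pY_{ij}=p_iY_j+Y_ip_j .\]
Applying \eqref{prod} to $\ip{\pa X}{\pa Y}$ and its conjugate, with $2\,dp=dX-dY$, we get
\[H_Y\pa X=\frac{|\pa Y|^2}{2p}\,\pa X,\qquad H_X\pa Y=-\frac{|\pa X|^2}{2p}\,\pa Y .\]
So $i\pa\bpa X$ and $i\pa\bpa Y$ are combinations of
\[\omega_X=i\,\pa X\we\bpa X/|\pa X|^2\quad\text{and}\quad\omega_Y=i\,\pa Y\we\bpa Y/|\pa Y|^2 .\]
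Hence the almost complex structure $I$ with $(1,0)$-forms $\pa X,\bpa Y$ is integrable. It is orthogonal and induces the opposite orientation.

From $d(\pa X\we\bpa X)=-dX\we\pa\bpa X$ we see that $2p\,d\omega_X\equiv dX\we\omega_Y$ modulo multiples of $\omega_X$. Likewise $2p\,d\omega_Y\equiv-dY\we\omega_X$ modulo multiples of $\omega_Y$. Since $\omega=\omega_X+\omega_Y$ is closed,
\[2p\,d\omega_X=-2p\,d\omega_Y=dX\we\omega_Y+dY\we\omega_X .\]
It follows that $p^2(\omega_X-\omega_Y)$ is closed. This is the fundamental form of $(\wht g,I)$, and Proposition \ref{realk} is proved.

\section{The flow of $J\nabla f$}\label{nonreal}
Put
\[T=J\nabla f,\qquad x=\tau^2C=\tfrac12|\wht\nabla f|^2,\qquad E=Tx .\]
For real $\phi$ we have $T\phi=-2\im\ip{\pa\phi}{\pa f}$. So, by \eqref{ders} and \eqref{scal},
\begin{equation}\label{E}
T\mu=2\im B,\qquad E=4\tau^2C^2\im k=-\tfrac12\,T\wht R .
\end{equation}
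Thus $k$ is real exactly when $E=0$.

\begin{Lemma}\label{level}
On $M'$ we have
\begin{align}
hE&=4(\im B)\,hx,\label{L1}\\
\im\big(h\mu\;\overline{hx}\big)&=-x(\im k)f_{h\bar h},\label{L2}\\
b\,hx&=x\,(\beta+b-f_{h\bar h})\,h\mu .\label{L3}
\end{align}
Where $hx\neq0$, the function $hE$ is a smooth multiple of $E$. The set where $f_{h\bar h}\neq0$ is invariant under the flow of $T$.
\end{Lemma}
\begin{proof}
Let $\vartheta=i(\pa f-\bpa f)$. On a level set of $f$ its kernel is the horizontal plane, and \eqref{ders} gives
\begin{equation}\label{theta}
\vartheta(T)=-2C,\quad d\vartheta(T,h)=2(hC+C\,h\mu),\quad d\vartheta(h,\bar h)=-2if_{h\bar h}.
\end{equation}
Add \eqref{K2} to its conjugate and restrict to the level set. The result is
\[d(U/\tau)=\tau^{-3}x\,d\mu+\varepsilon\vartheta,\qquad \varepsilon=(C/\tau)\im k .\]
Hence $d(\varepsilon\vartheta)=\tau^{-3}d\mu\we dx$ on the level set. Evaluating on $(h,\bar h)$ gives \eqref{L2}. On $(T,h)$, the left side is
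\[2\tau^{-1}h(\tau\varepsilon C)=\tfrac12\tau^{-3}(hE-2E\,h\mu),\]
and the right side is $\tau^{-3}(2\im B\;hx-E\,h\mu)$. This gives \eqref{L1}.

Next, $(H_fv)(h)=(b/C)(H_f\pa f)(h)+f_{h\bar h}\,h\mu$, and $(H_f\pa f)(h)=C(hx/x-h\mu)$ by \eqref{ders}. So \eqref{L3} is \eqref{K1} evaluated on $h$.

Multiply \eqref{L3} by $\overline{hx}$ and take imaginary parts. Since $\im b=C\im k-\im B$ and $\im(\beta+b)=C\im k$, Equation \eqref{L2} shows that $(\im B)|hx|^2$ is a smooth multiple of $\im k$, hence of $E$. With \eqref{L1}, this proves the claim about $hE$.

Finally, \eqref{theta} shows that $\tau T$ is a constant multiple of a Reeb field for $\vartheta/(\tau C)$: on each level set it has constant pairing with this form and lies in the kernel of its differential. Its flow therefore preserves the form, and so also the set where the form is contact, which is $\{f_{h\bar h}\neq0\}$.
\end{proof}

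\begin{Lemma}\label{flat}
If $\pa\mu\we\pa f\not\equiv0$ and $f_{h\bar h}$ vanishes on an open set, then $E\equiv0$.
\end{Lemma}
\begin{proof}
Suppose not. Choose an open set where $f_{h\bar h}=0$ while $h\mu$, $N$ and $\im k$ vanish nowhere. There the horizontal distribution is integrable. Let $e=h/(h\mu)$, and call a real function $\phi$ \emph{aligned} if $e\phi$ is real. This means that $\phi$ is locally a function of $\mu$ on each leaf. In that case $e\phi=d\phi/d\mu$ is aligned as well.

By \eqref{L2}, $x$ is aligned, and hence so is $\chi=ex/x$. The function $\nu=N/(4C)$ is aligned too, with $e\nu=-\chi\nu$. Write $k=k_1+ik_2$ and $t=b/C=t_1+it_2$. Equation \eqref{L3} says $\chi b=\beta+b$. As $B=\bar b-\bar kC$, its imaginary and real parts are
\begin{equation}\label{parts}
\chi t_2=k_2,\qquad (\chi-2)t_1+k_1=\nu+\tfrac12 .
\end{equation}
In particular $\chi t_2\neq0$. By \eqref{L1}, $E$ is aligned, and therefore so are $k_2$ and $t_2$.

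We have $ek=0$ by \eqref{hol}. From \eqref{ders} and \eqref{K1} we get $eb=\beta-b$, and also $eC=(\chi-2)C$. Hence $et=0$. It follows that $ek_1=-i\,ek_2$ and $et_1=-i\,et_2$ are imaginary.

Now apply $e$ to the second of Equations \eqref{parts}. The real part is $t_1\,e\chi=-\chi\nu\neq0$. So $e\chi\neq0$ and $t_1$ is aligned, which forces $et_1=et_2=0$. The imaginary part then gives $ek_2=0$. But now $\chi=k_2/t_2$ has $e\chi=0$, a contradiction.
\end{proof}

\begin{Proposition}\label{sign}
If $\pa\mu\we\pa f\not\equiv0$, then $E$ does not take both signs on any integral curve of $T$.
\end{Proposition}
\begin{proof}
Suppose it does so on some curve. Then it does so on all nearby curves. By Lemmas \ref{flat} and \ref{level}, we may choose the curve so that $f_{h\bar h}\neq0$ along it. Inside the level set of $f$ containing the curve, take a flow box in which $f_{h\bar h}\neq0$ and $E$ changes sign on every flow line.

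For $j\ge1$, let $Z_j$ be the set of points of the box where $E$ vanishes to order exactly $j$ along the flow line. It lies in the analytic surface $\{T^{j-1}E=0,\ T^jE\neq0\}$, which is transverse to $T$. Every flow line meets some $Z_j$, so some $Z_j$ has positive area in its surface. By analyticity, this $Z_j$ contains a connected open piece $S$ of the surface.

Let $s$ be the flow parameter measured from $S$. Then $E$ is $s^j$ times a nonvanishing function near $S$. The horizontal plane field is contact, so it is not tangent to $S$ along any open subset. After shrinking $S$ we may thus assume $hs\neq0$. Then $hE$ vanishes along $S$ to order exactly $j-1$.

So $hE/E$ is not smooth near any point of $S$, and Lemma \ref{level} gives $hx=0$ on $S$. Also $Tx=E=0$ on $S$, so $x$ is equal to a constant $x_0$ on $S$. Integrating $Tx=E$ shows that $x-x_0$ is a smooth multiple of $s^{j+1}$. Hence $hx=O(s^j)$, and $hE=O(s^j)$ by \eqref{L1}. This is a contradiction.
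\end{proof}

\section{The classification}\label{class}
We now drop assumption \eqref{stand} and collect the results.

\begin{Theorem}\label{classf}
Let $g$ be a K\"ahler metric on a connected manifold $M$ of real dimension four, and let $\wht g=g/\tau^2$ be a gradient Ricci soliton with nonconstant potential $f$. Then at least one of the following occurs.
\begin{enumerate}
\item[(i)] $\tau$ is constant, or $\wht g$ is K\"ahler on the universal cover for a complex structure of the opposite orientation.
\item[(ii)] $\wht g$ is locally conformally flat.
\item[(iii)] $df\we d\tau=0$ and $f$ is transnormal. Near each point of an open dense set, $g$ is an SKR metric \eqref{skr}, with $\varsigma$ a function of $f$ and $g_0$ of constant curvature.
\item[(iv)] $g$ is locally a product of two surface metrics, the second of constant curvature, and $f,\tau$ are functions on the first factor. Thus $\wht g$ is locally a warped product over a surface.
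\item[(v)] $\lambda=0$ and $\wht R+|\wht\nabla f|^2=0$.
\item[(vi)] $\wht R$ is monotone along every integral curve of $J\nabla f$, and nonconstant along some.
\end{enumerate}
Case {\rm(v)} does not occur if $\wht g$ is complete. Case {\rm(vi)} does not occur under any one of the following conditions:
\begin{enumerate}
\item[(a)] $\wht\ri(\nabla f,J\nabla f)=0$;
\item[(b)] some level set of $f$ has a compact component;
\item[(c)] some set $\{|\wht\nabla f|<c\}$ has a nonempty relatively compact component.
\end{enumerate}
\end{Theorem}
\begin{proof}
If $\lambda=a=0$, then \eqref{scal} gives (v). If $\tau$ is constant, we have (i). So assume \eqref{stand}. If $\pa\mu\we\pa f\equiv0$, Proposition \ref{dependent} gives (iii) or (iv). Otherwise, Proposition \ref{realk} gives (i) or (ii) when $E\equiv0$, while Proposition \ref{sign} and \eqref{E} give (vi) when $E\not\equiv0$. Conclusions obtained on an open set extend by analyticity, as in \S\ref{prel}.

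If $\wht g$ is complete and steady then $\wht R\geq0$, so (v) would make $f$ constant. Since $d\wht R=2\,\wht\ri(\wht\nabla f,\cdot)$, condition (a) means $T\wht R=0$, which excludes (vi).

Suppose (vi) holds together with (b) or (c). Under (b), there is a nonempty relatively compact component $\Omega$ of some set $\{|f-c|<\epsilon\}$. Under (c), let $\Omega$ be the given component. As $E\not\equiv0$, after reversing $T$ if necessary the open set $\Omega^-=\Omega\cap\{E<0\}$ is nonempty. Along the forward orbit of a point of $\Omega^-$, the function $f$ is constant and $x$ is nonincreasing, so the orbit stays in $\Omega$. The Hamiltonian field $T$ preserves the volume of $g$. By Poincar\'e recurrence, some point of $\Omega^-$ returns arbitrarily close to itself at arbitrarily large times. This is impossible, since $x$ drops at once by a definite amount and never increases again.
\end{proof}

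Under assumption \eqref{dep}, the proof leaves only a constant $\tau$, (iii) and (v). This sharpens the four-dimensional case of \cite[Theorem 6.2]{m17}. The proviso made there that the Ricci-Hessian equation be standard is not needed. The exceptional steady case becomes (v), a restriction implicit in Maschler's proof, and so has no complete members.

The transnormality assumption of \cite{rt,drt} implies (a). Condition (b) holds for every complete shrinking soliton. Condition (c) holds if $f$ has an isolated critical point, and also for complete steady solitons with $\wht R>0$ tending to zero at infinity. The examples in the introduction show that (i) and (iv) do occur with $df\we d\tau\neq0$.

\section{Shrinking solitons}\label{shr}
We first dispose of case (iv). For bounded curvature, the next statement appears in Carson's preprint \cite{car}. We could not confirm the integral identity used there, as the warped product Ricci formula in its derivation seems to have a sign error. The proof below is independent of it and needs no curvature bound. It adapts the weighted Bochner formula familiar from Futaki's eigenvalue estimate \cite{fut}.

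\begin{Proposition}\label{warp}
If $M$ is simply connected, $\wht g$ is complete and shrinking, and case {\rm(iv)} of Theorem \ref{classf} holds, then $\tau$ is constant.
\end{Proposition}
\begin{proof}
Locally $\wht g=\bar g+e^{2u}g_2$, where $u=-\mu$ and $g_2$ has constant curvature $\kappa$. The two factor distributions are globally defined. In this proof, gradients, norms and subscripts refer to the surface metric $\bar g$, with Gaussian curvature $K$ and a unitary frame indexed by $1$. Put $\zeta=f_1u_{\bar1}$. The soliton equation and \eqref{scal} give
\begin{gather}
K+f_{1\bar1}-2u_{1\bar1}-2|u_1|^2=\lambda,\qquad f_{1\bar1}=|f_1|^2-2\re\zeta+\tfrac a2-\lambda f,\label{w1}\\
\wht\Delta u-\bar g(\nabla f,\nabla u)=\kappa e^{-2u}-\lambda .\label{w2}
\end{gather}
Substitute \eqref{w1} in $f_{11\bar1}=(f_{1\bar1})_1+Kf_1$, writing $\re\zeta=\zeta-i\im\zeta$. This yields
\[f_{11\bar1}=f_{11}(f_{\bar1}-2u_{\bar1})+2i(\im\zeta)_1+2|u_1|^2f_1 .\]
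Consequently, with $G=|f_{11}-f_1u_1|^2+|f_1u_1|^2$,
\begin{equation}\label{w3}
\re\left[e^f(e^{-f}f_{11}f_{\bar1})_{\bar1}\right]=G+(J\nabla f)(\im\zeta).
\end{equation}

Let $dm=e^{-f}d\mathrm{vol}_{\wht g}$ and $dm'=e^{-2u}dm$. Locally $dm'$ is $e^{-f}$ times the product of the area elements of $\bar g$ and $g_2$. The left side of \eqref{w3} is thus a divergence with respect to $m'$, and $J\nabla f$ preserves both $m'$ and $f$. Let $\eta_r(s)=\eta(s/r)$, where $\eta$ is a nonincreasing cutoff equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Since $f$ is proper and bounded below, $\eta_r=\eta_r(f)$ has compact support, and
\[\int\eta_r^2\,G\,dm'=-2\int\eta_r\eta_r'\re(f_{11}f_{\bar1}^2)\,dm' .\]
As $|f_{11}|^2\le2G$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{w4}
\int\eta_r^2\,G\,dm'\le8\int(\eta_r')^2|f_1|^4\,dm' .
\end{equation}

It remains to check that $|f_1|^4$ is $m'$-integrable. For $\phi(f)$ of compact support, \eqref{w2} gives
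\[\kappa\int\phi(f)\,dm'=\int\big[\lambda\phi(f)-\phi'(f)\,\bar g(\nabla f,\nabla u)\big]\,dm .\]
The function $\bar g(\nabla f,\nabla u)$ is the eigenvalue of $\wht\nabla df=\lambda\wht g-\wht\ri$ along the fibers, so it lies in $L^2(m)$. Taking $\phi=\eta_r$ and $r\to\infty$ shows that $\kappa>0$. Taking $\phi=(1+f^2)\eta_r$ then shows that $1+f^2$ is $m'$-integrable. By \eqref{scal} and $\wht R\ge0$, so is $|f_1|^4$.

Letting $r\to\infty$ in \eqref{w4}, we get $G=0$. Hence $f_1u_1=0$, and $u$ is constant because $df\neq0$ on a dense set.
\end{proof}

We use three known classifications of complete shrinking solitons of dimension four.
\begin{itemize}
\item The locally conformally flat ones are quotients of $S^4$, $\mathbb R^4$ or $S^3\times\mathbb R$ \cite{zh}.
\item The noncompact K\"ahler ones are $\mathbb C^2$, $\mathbb{CP}^1\times\mathbb C$, the FIK soliton and the BCCD soliton of \cite{bccd}; see \cite{lw}.
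\item A noncompact, locally irreducible, conformally-K\"ahler one with nonconstant transnormal potential is the FIK soliton \cite{drt}.
\end{itemize}

\begin{Theorem}\label{shrink}
Let $\wht g$ be a complete shrinking gradient Ricci soliton on a connected four-manifold $M$, conformal to a K\"ahler metric.
\begin{enumerate}
\item If $M$ is noncompact, its universal cover is homothetic to $S^3\times\mathbb R$, $\mathbb C^2$, $\mathbb{CP}^1\times\mathbb C$, the FIK soliton or the BCCD soliton. All five occur.
\item If $M$ is compact and $\wht g$ is neither Einstein nor locally K\"ahler, then case {\rm(iii)} of Theorem \ref{classf} holds. The universal cover then has cohomogeneity one, and its Euler characteristic is at most $4$.
\end{enumerate}
\end{Theorem}
\begin{proof}
As $\pi_1M$ is finite, we may assume $M$ is simply connected. In both parts $f$ is nonconstant; in (1) this follows from Myers' theorem. Since $\lambda>0$ and $f$ is proper, cases (v) and (vi) of Theorem \ref{classf} do not occur. Case (iv) reduces to (i) by Proposition \ref{warp}, and in case (ii) the soliton is $\mathbb R^4$ or $S^3\times\mathbb R$. Only case (iii) remains to be considered.

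Let $M$ be noncompact. If $\wht g$ is irreducible, it is locally irreducible by analyticity, and so is the FIK soliton by \cite{drt}. Otherwise it is a product of complete shrinking solitons of lower dimension. By the classification of these \cite{ccz}, it is $\mathbb R^4$, $S^2\times\mathbb R^2$ or $S^3\times\mathbb R$. The last of these is conformal to $\mathbb C^2\setminus\{0\}$, and the other four metrics listed in (1) are K\"ahler. This proves (1).

Let $M$ be compact. In \eqref{skr}, the local Killing fields of $g_0$ lift to fields preserving $\eta$ and $\varsigma$. Together with $J\nabla\varsigma$ they span the tangent spaces of the level sets of $f$. They preserve $f$ and $\wht g$, and extend to $M$ by \cite{nom}. So the identity component of the group of isometries preserving $f$ acts with cohomogeneity one. Thus $M$ is a union of two disk bundles over orbits, glued along a closed three-manifold. Each of the two orbits has Euler characteristic at most $2$, which proves (2).
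\end{proof}

\begin{thebibliography}{99}
\bibitem{acg} V. Apostolov, D. M. J. Calderbank and P. Gauduchon, \emph{The geometry of weakly self-dual K\"ahler surfaces}, Compositio Math. 135 (2003), 279--322.
\bibitem{ac} V. Apostolov and C. Cifarelli, \emph{Hamiltonian 2-forms and new explicit Calabi-Yau metrics and gradient steady K\"ahler-Ricci solitons on $\mathbb C^n$}, arXiv:2305.15626.
\bibitem{bccd} R. Bamler, C. Cifarelli, R. Conlon and A. Deruelle, \emph{A new complete two-dimensional shrinking gradient K\"ahler-Ricci soliton}, Geom. Funct. Anal. 34 (2024), 377--392.
\bibitem{ccz} H.-D. Cao, B.-L. Chen and X.-P. Zhu, \emph{Recent developments on Hamilton's Ricci flow}, Surveys in Differential Geometry XII (2008), 47--112.
\bibitem{cz} H.-D. Cao and D. Zhou, \emph{On complete gradient shrinking Ricci solitons}, J. Differential Geom. 85 (2010), 175--185.
\bibitem{car} T. Carson, \emph{A Pohozaev identity on warped product solitons}, arXiv:1602.01055.
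\bibitem{chen} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. 82 (2009), 363--382.
\bibitem{der} A. Derdzinski, \emph{Self-dual K\"ahler manifolds and Einstein manifolds of dimension four}, Compositio Math. 49 (1983), 405--433.
\bibitem{dm} A. Derdzinski and G. Maschler, \emph{Local classification of conformally-Einstein K\"ahler metrics in higher dimensions}, Proc. London Math. Soc. 87 (2003), 779--819.
\bibitem{dp} A. Derdzinski and P. Piccione, \emph{Special Ricci-Hessian equations on K\"ahler manifolds}, arXiv:2311.01345.
\bibitem{drt} Dung, E. Ribeiro Jr and H. Tran, \emph{Conformally K\"ahler Ricci shrinkers with isoparametric potential}, arXiv:2612.13147.
\bibitem{fik} M. Feldman, T. Ilmanen and D. Knopf, \emph{Rotationally symmetric shrinking and expanding gradient K\"ahler-Ricci solitons}, J. Differential Geom. 65 (2003), 169--209.
\bibitem{fut} A. Futaki, \emph{K\"ahler-Einstein metrics and integral invariants}, Lecture Notes in Math. 1314, Springer, 1988.
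\bibitem{ivey} T. Ivey, \emph{Local existence of Ricci solitons}, Manuscripta Math. 91 (1996), 151--162.
\bibitem{kn} S. Kobayashi and K. Nomizu, \emph{Foundations of differential geometry}, vol. I, Interscience, 1963.
\bibitem{lai} Y. Lai, \emph{A family of 3D steady gradient solitons that are flying wings}, J. Differential Geom. 126 (2024), 297--328.
\bibitem{lw} Y. Li and B. Wang, \emph{On K\"ahler Ricci shrinker surfaces}, arXiv:2301.09784.
\bibitem{m08} G. Maschler, \emph{Special K\"ahler-Ricci potentials and Ricci solitons}, Ann. Global Anal. Geom. 34 (2008), 367--380.
\bibitem{m17} G. Maschler, \emph{Conformally-K\"ahler Ricci solitons and base metrics for warped product Ricci solitons}, arXiv:1504.08351.
\bibitem{ms} O. Munteanu and N. Sesum, \emph{On gradient Ricci solitons}, J. Geom. Anal. 23 (2013), 539--561.
\bibitem{nom} K. Nomizu, \emph{On local and global existence of Killing vector fields}, Ann. of Math. 72 (1960), 105--120.
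\bibitem{rt} E. Ribeiro Jr and H. Tran, \emph{Steady conformally K\"ahler Ricci solitons with isoparametric potential}, arXiv:2610.40994.
\bibitem{sem} U. Semmelmann, \emph{Conformal Killing forms on Riemannian manifolds}, Math. Z. 245 (2003), 503--527.
\bibitem{wy} W. Wylie, \emph{Complete shrinking Ricci solitons have finite fundamental group}, Proc. Amer. Math. Soc. 136 (2008), 1803--1806.
\bibitem{zh} Z.-H. Zhang, \emph{Gradient shrinking solitons with vanishing Weyl tensor}, Pacific J. Math. 242 (2009), 189--200.
\end{thebibliography}

\end{document}
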